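\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Large global weak solutions and optimal vorticity growth\\ for the co-rotation inviscid Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
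We study the 2-D co-rotation inviscid Oldroyd-B model with stress diffusion. Deng, Luo and Yin constructed global weak solutions with vorticity in $L^p$, $1<p<\infty$, when the stress is damped and initially small in $L^2$. We first prove global existence for data of any size, with or without damping, together with an explicit bound for the vorticity. The solutions are vanishing viscosity limits and satisfy the energy equality for every $p>1$. We then show that the bound is optimal up to constants. It is uniform in time when there is damping, while without damping the vorticity is generically unbounded. Finally, we prove that the range of $p$ is optimal: for $p=1$ and $p=\infty$ even local existence fails, with a smooth and arbitrarily small initial stress.
\end{abstract}

\tableofcontents

\section{Introduction}
An incompressible viscoelastic fluid of Oldroyd-B type obeys
\begin{align}\label{gen}
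\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla P=\dv\tau+\nu\Delta u,\qquad \dv u=0,\\[1ex]
\partial_t\tau+u\cdot\nabla\tau+a\tau+\tau\Omega-\Omega\tau+b(D\tau+\tau D)=\alpha D+\mu\Delta\tau .
\end{array}\right.
\end{align}
The unknowns are the velocity $u$, the pressure $P$ and the symmetric stress $\tau$. The matrices $D$ and $\Omega$ are the symmetric and skew parts of $\nabla u=(\partial_ju_i)_{i,j}$, and $a\geq0$ is the damping coefficient.

We consider the co-rotation case $\alpha=b=0$ in $\R^2$, with $\mu>0$. The substitution $u=\mu\tilde u(\mu t,x)$, $\tau=\mu^2\tilde\tau(\mu t,x)$ reduces it to $\mu=1$:
\begin{align}\label{sys}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla P=\dv\tau+\nu\Delta u,\qquad \dv u=0,\\[1ex]
\partial_t\tau+\A_u\tau+a\tau=\Delta\tau,\qquad \A_u\tau:=u\cdot\nabla\tau+Q(u,\tau),\\[1ex]
u|_{t=0}=u_0,\quad\tau|_{t=0}=\tau_0,
\end{array}\right.
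\end{align}
where $Q(u,\tau)=\tau\Omega-\Omega\tau$. Our subject is the inviscid model, so $\nu=0$ unless we say otherwise. All velocity fields are divergence free, all stresses are symmetric, and $\omega=\curl u=\partial_1u_2-\partial_2u_1$.

\subsection{The Oldroyd-B models.}
For $\nu>0$ and $b=0$, Lions and Masmoudi \cite{LM} obtained global weak solutions without stress diffusion, and Ye and Xu \cite{YX} obtained global smooth planar solutions with fractional stress diffusion. For $\nu=0$ and $\alpha,\mu>0$, Elgindi and Rousset \cite{ER} proved global regularity in the plane for small data, and for all data if the products of $\nabla u$ and $\tau$ are dropped. Recent results for $\alpha>0$, all for small data, are in \cite{CLYY,LL,LLY}.

The co-rotation inviscid model has no dissipation for $u$. It was studied by Deng, Luo and Yin. In \cite{DLY1} they proved global strong well-posedness under smallness conditions. In \cite{DLY2}, for $a=1$, they constructed global weak solutions in two situations. The first \cite[Theorem 1.4]{DLY2} is $u_0\in H^1$, $\tau_0\in H^1\cap L^\infty$. The second \cite[Theorem 1.6]{DLY2} is $u_0\in L^2\cap\dot W^{1,p}$, $\tau_0\in L^2\cap L^p$, $1<p<\infty$, with
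\begin{align}\label{small}
\|\tau_0\|_{L^2}\leq\frac{c}{1+\|\tau_0\|_{L^p}+\|\nabla u_0\|_{L^p}+\|u_0\|_{L^2}},
\end{align}
where $\|u_0\|_{L^2}$ is omitted if $p<2$. They also proved the energy equalities for $p>\frac32$. To our knowledge these are the best results on weak solutions of \eqref{sys}.

\subsection{Weak solutions of the Euler equation.}
If $\tau_0$ is a scalar function times the identity, then \eqref{sys} contains the Euler equation. For that equation, finite energy data with $\omega_0\in L^p$ give global weak solutions with vorticity in $L^p$ throughout the range $1\le p\le\infty$; see \cite{Y} for $p=\infty$, \cite{DM} for $1<p<\infty$ and \cite{De,VW} for $p=1$. Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy \cite{CLNS} showed on the torus that all weak solutions conserve energy if $p\geq\frac32$, and that vanishing viscosity limits do so if $p>1$. Forced flows and the whole plane are treated in \cite{LN} and \cite{CCS}. Bounded vorticity is sensitive to nonlocal perturbations: for the Euler equation forced by a Riesz transform of the vorticity, mild ill-posedness was proved by Elgindi and Masmoudi \cite{EM} and norm inflation by Elgindi and Shikh Khalil \cite{ES}.

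\subsection{Main results.}
Let $\nabla^\perp=(-\partial_2,\partial_1)$ and let $\mathbb P$ be the Leray projection. The identity
\begin{align}\label{prod}
\omega f=\curl(uf)-u\cdot\nabla^\perp f
\end{align}
defines $\A_u\tau$ as a distribution whenever $u\in L^2$ and $\tau\in H^1$.

\begin{defi}
Let $u_0\in L^2$ and $\tau_0\in L^q$, $1<q\leq2$. A weak solution on $[0,T]$ is a pair
$$u\in C_w([0,T];L^2),\qquad\tau\in C_w([0,T];L^q)\cap L^1(0,T;H^1)$$
with these initial values, such that $\partial_tu=\mathbb P\dv(\tau-u\otimes u)$ and $\partial_t\tau+\A_u\tau+a\tau=\Delta\tau$ in the sense of distributions. It has finite energy if $\tau\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$. It is admissible if it has finite energy and, for all $t\in[0,T]$,
\begin{gather}
\|u(t)\|_{L^2}^2\leq\|u_0\|_{L^2}^2+2\int_0^t\langle\dv\tau,u\rangle\,ds,\label{Eu}\\
\|\tau(t)\|_{L^2}^2+2\int_0^t\big(a\|\tau\|_{L^2}^2+\|\nabla\tau\|_{L^2}^2\big)ds\leq\|\tau_0\|_{L^2}^2.\label{Et}
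\end{gather}
\end{defi}

The influence of the stress on the velocity is measured by
$$K(t)=\|\tau_0\|_{L^q}\,\min\{t,a^{-1}\}^{1-\frac1q},$$
where $a^{-1}=\infty$ if $a=0$.

\begin{theo}\label{T1}
Let $a\geq0$, $1<p<\infty$ and $1<q\leq2$. Suppose that $u_0\in L^2$, $\omega_0\in L^p$ and $\tau_0\in L^p\cap L^q$. Then \eqref{sys} has a global weak solution with $u\in C([0,\infty);L^2)$ such that, for all $t\geq0$,
\begin{gather}
\|\nabla u(t)\|_{L^p}\leq C\big(\|\omega_0\|_{L^p}+\|\tau_0\|_{L^p}\big)e^{CK(t)},\label{main}\\
\|u(t)\|_{L^2}+\int_0^t\big(\|\nabla\tau\|_{L^2}+\|\tau\|_{L^\infty}\big)ds\leq\|u_0\|_{L^2}+CK(t),\qquad
\|\tau(t)\|_{L^p}\leq e^{-at}\|\tau_0\|_{L^p},\label{basic}
\end{gather}
with $C=C(p,q)$. Moreover:\\
(1) Equality holds in \eqref{Eu}. If $\tau_0\in L^2$, the solution has finite energy and equality holds in \eqref{Et}.\\
(2) If $a>0$, then $\tau\in\tilde L^1(0,\infty;B^2_{p,\infty})$. If in addition $(u_0,\tau_0)\in H^1$, then $(u,\tau)\in L^\infty(0,\infty;H^1)$.\\
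The solution is a limit of smooth solutions with $\nu\to0$. A single solution has these properties for all pairs $(p,q)$ for which the hypotheses hold.
\end{theo}

\begin{rema}
For $a>0$ the function $K$ is bounded, so all estimates are uniform in time. As $B^2_{p,\infty}\hookrightarrow B^{2-2/p}_{\infty,\infty}$, the solution lies in all the spaces of \cite[Theorems 1.4 and 1.6]{DLY2}. Thus neither \eqref{small} nor the hypothesis $\tau_0\in L^\infty$ is needed. For $p<2$ we may take $q=p$, and then $\tau_0$ need not belong to $L^2$.
\end{rema}

The exponential factor in \eqref{main} cannot be improved.

\begin{theo}\label{T2}
Let $1<p<\infty$ and $1<q\leq2$.\\
(1) There is $c=c(q)>0$ with the following property. For all $a\geq0$ and $M,T>0$, there are Schwartz data with $\|\tau_0\|_{L^q}=M$ for which every admissible solution on $[0,T]$ satisfies
$$\|\omega(T)\|_{L^p}\geq\tfrac14\big(\|\omega_0\|_{L^p}+\|\tau_0\|_{L^p}\big)e^{cK(T)}.$$
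(2) Let $a=0$ and $q\leq p$, and let $\lambda\geq0$ be continuous with $\lambda(t)=o(t^{1-1/q})$ as $t\to\infty$. Let $\mathcal X$ be the Banach space of data with $u_0\in H^1$, $\omega_0\in L^p$ and $\tau_0\in L^q\cap L^2\cap L^p$. For all data in a dense $G_\delta$ subset of $\mathcal X$,
$$\sup_{t\geq0}e^{-\lambda(t)}\|\omega(t)\|_{L^p}=\infty .$$
If $p\geq\frac32$, this holds for every global finite energy weak solution. If $p<\frac32$, it holds for every such solution with $\|\omega(t)\|_{L^2}\leq Ce^{Ct}$ for some $C$, and in particular for the solution of Theorem \ref{T1}.
\end{theo}

In contrast with the Euler equation, both endpoints of the range of $p$ must be excluded.

\begin{theo}\label{T3}
Let $a\geq0$ and $\delta>0$.\\
(1) Let $k\in\mathbb N$ and $u_0=0$. There is $\tau_0$ with $\|\tau_0\|_{L^1}+\|\tau_0\|_{H^k}\leq\delta$ such that, for every $T>0$, no admissible solution on $[0,T]$ has $\omega\in L^\infty(0,T;L^1)$.\\
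(2) Let $\tau_0\in C_c^\infty$ be any stress that is not a scalar function times the identity. There is $u_0\in L^2$, with $\omega_0$ compactly supported and $\|\omega_0\|_{L^\infty}\leq\delta$, such that, for every $T>0$, no finite energy weak solution on $[0,T]$ has $\omega\in L^\infty(0,T;L^\infty)$.
\end{theo}

\begin{rema}
The example in (1) uses the behaviour of $\tau_0$ at spatial infinity. We do not settle the case $p=1$ for $\tau_0\in C_c^\infty$. Nor do we address uniqueness in Theorem \ref{T1}, or global smoothness for large smooth data.
\end{rema}

\subsection{Motivations and main ideas.}
As in \cite{DLY2}, we use the unknown $\Gamma=\omega-\Delta^{-1}\curl\dv\tau$ of Elgindi and Rousset \cite{ER}, which goes back to an idea of Hmidi, Keraani and Rousset \cite{HKR}. In \cite{DLY2} the growth of $\Gamma$ is controlled by $\int\|\tau\|_{B^0_{\infty,1}}dt$. That integral is in turn estimated through $\Gamma$, and \eqref{small} closes the loop. We avoid the loop. First, $Q$ only rotates the stress, so $|\tau|$ is a subsolution of a drift-diffusion equation. Nash's estimate then bounds $\int\|\tau\|_{L^\infty}dt$ with no information on $u$. Second, $\|\tau\|_{L^\infty}$ is enough to control the source of $\Gamma$. Both facts survive the addition of viscosity, which gives an approximation scheme. The energy equality follows the strategy of \cite{CLNS,LN,CCS}, with a tightness argument that needs no decay assumption on the data.

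The source of $\Gamma$ is, up to milder terms, the product of $\tau$ and a singular integral of $\omega$. This term amplifies short waves. We justify the amplification for the nonlinear system by geometric optics (compare \cite{LH}) and the relative energy method, and obtain Theorem \ref{T2}. The same term destroys bounded vorticity. For this we use the leading order dynamics found in \cite{ES} and the expansion of the Biot--Savart law in \cite{KS}. Since we have to exclude every weak solution, we derive those dynamics from the boundedness of $\omega$ alone, without symmetry or smoothness.

\medskip
\noindent\textbf{Structure of the paper:} Section 2 collects notation and two lemmas. Section 3 contains estimates that are uniform in the viscosity. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

\section{Preliminaries}
We write $f\lesssim g$ for $f\leq Cg$, $L^m_TX$ for $L^m(0,T;X)$, and $|\tau|$ for the Frobenius norm. With the nonhomogeneous dyadic blocks $\Delta_j$ of \cite{BCD},
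$$\|f\|_{\tilde L^1(0,T;B^2_{p,\infty})}=\sup_{j\geq-1}2^{2j}\|\Delta_jf\|_{L^1_TL^p}.$$
Let $u\in L^2$ and $\omega\in L^p$, $1<p<\infty$. Then $\|\nabla u\|_{L^p}\lesssim\|\omega\|_{L^p}$. Also $u\in L^s$ for $2\leq s\leq p^*=\frac{2p}{2-p}$ if $p<2$, and for $2\leq s<\infty$ if $p\geq2$.

\begin{lemm}[\cite{N,CL}]\label{nash}
Let $u$ be divergence free and smooth, with $u$ and its derivatives bounded on bounded time intervals. For $\kappa>0$ let $S_\kappa(t,s)$ be the solution operator of $\partial_tw+u\cdot\nabla w=\kappa\Delta w$ on $\R^2$. Then $S_\kappa(t,s)$ preserves positivity, is a contraction on every $L^r$, and
$$\|S_\kappa(t,s)f\|_{L^m}\leq C(\kappa(t-s))^{\frac1m-\frac1r}\|f\|_{L^r},\qquad1\leq r\leq m\leq\infty,$$
with an absolute constant $C$.
\end{lemm}

We identify $\R^2$ with $\mathbb C$ and put $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$. The Beurling transform $\B=\partial\db^{-1}$ is the singular integral with kernel $-1/(\pi x^2)$. It is bounded on $L^r$, $1<r<\infty$, and from $L^\infty$ to $BMO$. Set $[\B,g]h=\B(gh)-g\B h$. The theorem of Coifman, Rochberg and Weiss \cite{CRW} states that
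\begin{align}\label{crw}
\|[\B,g]h\|_{L^p}\leq C_p\|g\|_{BMO}\|h\|_{L^p},\qquad1<p<\infty.
\end{align}
For $u=u_1+iu_2$ we have
$$u\cdot\nabla=u\partial+\bar u\db,\qquad 2\partial u=i\omega,\qquad\B\omega=2i\,\overline{\db u}.$$
We represent the trace-free part of $\tau$ by
$$z=\tfrac12(\tau_{11}-\tau_{22})+i\tau_{12}.$$
This part acts on $\mathbb C$ as $\xi\mapsto z\bar\xi$, and its divergence is $2\partial z$. The matrix $\Omega$ acts as multiplication by $i\omega/2$. Hence $Q(u,\tau)$ is trace-free and is represented by $-i\omega z$, and \eqref{sys} gives
\begin{align}\label{cx}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega+\Delta\im\B z,\qquad
\partial_tz+u\cdot\nabla z+az=\Delta z+i\omega z.
\end{align}

The estimate in the next lemma is a case of Calder\'on's commutator estimate \cite{Ca}, at an endpoint. In the plane it follows from an identity, which we shall also use on its own.

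\begin{lemm}\label{comm}
For $u,z\in H^1\cap W^{1,4}$,
\begin{align}\label{id}
u\cdot\nabla\B z-\B(u\cdot\nabla z)=[\B,\B z]\db u+[\B,z]\db\bar u.
\end{align}
The $L^p$ norm of each term on the right is at most $C_p\|z\|_{L^\infty}\|\nabla u\|_{L^p}$, for $1<p<\infty$.
\end{lemm}
\begin{proof}
The condition $\dv u=0$ is not used here. Both sides are continuous bilinear maps into $L^2$, so we may take $u,z\in C_c^\infty$. Using $\db\B=\partial$ and $\B\db=\partial$, we find that $\db$ applied to either side equals
$$\db u\,\partial\B z+(\db\bar u-\partial u)\,\partial z-\partial\bar u\,\db z.$$
The difference of the two sides is therefore an entire function in $L^2$, and it vanishes. The estimate follows from \eqref{crw} and $\|\B z\|_{BMO}\lesssim\|z\|_{L^\infty}$.
\end{proof}

Define $\Gamma=(1-\nu)\omega-\im\B z$. Apply $\im\B$ to the second equation in \eqref{cx} and subtract the result from $(1-\nu)$ times the first. By \eqref{id} and $\db\bar u=-\frac i2\omega$, we get
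\begin{align}\label{Gam}
\begin{split}
&\partial_t\Gamma+u\cdot\nabla\Gamma-\nu\Delta\Gamma=a\im\B z+F,\\
&F=-\re(z\B\omega)-\tfrac12\re\big([\B,z]\omega\big)-\im\big([\B,\B z]\db u\big).
\end{split}
\end{align}

\section{Global estimates}
In this section $0<\nu\leq\frac12$, and the data belong to $W^{k,r}$ for all $k\in\mathbb N$ and $1<r<\infty$.

\subsection{Estimates of the stress}
\begin{prop}\label{visc}
System \eqref{sys} has a global solution in $C^1([0,\infty);W^{k,r})$ for all such $k$ and $r$. It satisfies
\begin{align}\label{kato}
|\tau(t)|\leq e^{-at}S_1(t,0)|\tau_0|.
\end{align}
\end{prop}
\begin{proof}
After applying $\mathbb P$, the system is a semilinear heat system whose nonlinearity is locally Lipschitz from $H^k$ to $H^{k-1}$, $k\geq2$. It thus has a local solution. The Moser product inequality gives
$$\frac d{dt}\|(u,\tau)\|_{H^k}^2\leq C_{k,\nu}\big(1+\|(u,\tau)\|_{L^\infty}^2\big)\|(u,\tau)\|_{H^k}^2,$$
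so the solution persists in every $H^k$ as long as it is bounded in $L^2_tL^\infty$.

We have $Q(u,\tau):\tau=0$ pointwise. By convexity, $w=(\varepsilon^2+e^{2at}|\tau|^2)^{1/2}-\varepsilon$ satisfies $\partial_tw+u\cdot\nabla w\leq\Delta w$. The maximum principle and the limit $\varepsilon\to0$ give \eqref{kato}, so $\tau$ is bounded. The energy identities bound $\nabla\tau$ in $L^2_tL^2$ and $u$ in $L^\infty_tL^2$. Then
$$\frac d{dt}\|\omega\|_{L^2}^2+\nu\|\nabla\omega\|_{L^2}^2\leq C\nu^{-1}\|\nabla\tau\|_{L^2}^2$$
bounds $u$ in $L^2_tH^2\subset L^2_tL^\infty$. Hence the solution is global. The quadratic terms are continuous in time with values in every $W^{k,r}$. Duhamel's formula, first for $\tau$ and then for $u$, gives the stated regularity.
\end{proof}

\begin{coro}\label{stress}
The estimates \eqref{basic} hold with $C=C(q)$. For $1\leq m<q$ we have $\|\tau\|_{L^m_TH^1}\leq C(m,q,T)\|\tau_0\|_{L^q}$.
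\end{coro}
\begin{proof}
By \eqref{kato} and Lemma \ref{nash}, $\|\tau(t)\|_{L^p}\leq e^{-at}\|\tau_0\|_{L^p}$ (as in \cite{DLY1}) and
\begin{align}\label{smooth}
\|\tau(t)\|_{L^r}\lesssim e^{-at}t^{\frac1r-\frac1q}\|\tau_0\|_{L^q},\qquad q\leq r\leq\infty.
\end{align}
Since $q>1$, this gives $\int_0^t\|\tau\|_{L^\infty}ds\lesssim K(t)$. The energy identity for $\tau$ on $[s,2s]$ and H\"older's inequality give
$$\int_s^{2s}\|\nabla\tau\|_{L^2}^m\,dt'\leq s^{1-\frac m2}\|\tau(s)\|_{L^2}^m\lesssim s^{1-\frac mq}e^{-mas}\|\tau_0\|_{L^q}^m.$$
Sum over $s=2^{-j}t$, $j\geq1$. With \eqref{smooth} for $r=2$, this proves the $L^m_TH^1$ bound. For $m=1$ it gives $\int_0^t\|\nabla\tau\|_{L^2}ds\lesssim K(t)$. Finally, $\frac d{dt}\|u\|_{L^2}\leq\|\dv\tau\|_{L^2}$.
\end{proof}

\subsection{Estimates of the vorticity}
\begin{prop}\label{vort}
The estimate \eqref{main} holds with $C=C(p,q)$. If $a>0$, the norms in Theorem \ref{T1}(2) are bounded in terms of $a,p,q$ and the corresponding norms of the data, uniformly in $\nu$.
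\end{prop}
\begin{proof}
Lemma \ref{comm} gives
\begin{align}\label{Fp}
\|F\|_{L^p}\lesssim\|\tau\|_{L^\infty}\|\omega\|_{L^p},
\end{align}
and \eqref{Gam} gives
\begin{align}\label{duh}
\Gamma(t)=S_\nu(t,0)\Gamma(0)+\int_0^tS_\nu(t,s)\big(a\im\B z+F\big)(s)\,ds.
\end{align}
As $\int_0^\infty a\|\tau\|_{L^p}ds\leq\|\tau_0\|_{L^p}$, we obtain
$$\|\omega(t)\|_{L^p}\lesssim\|\omega_0\|_{L^p}+\|\tau_0\|_{L^p}+\int_0^t\|\tau\|_{L^\infty}\|\omega\|_{L^p}\,ds.$$
Gronwall's lemma and Corollary \ref{stress} prove \eqref{main}.

Now let $a>0$. The following constants depend on $a$ and the norms of the data, but not on $T$ or $\nu$. Put $Y=\|\tau\|_{\tilde L^1(0,T;B^2_{p,\infty})}<\infty$. We have $\|\tau\|_{L^1_TL^p}+\|Q(u,\tau)\|_{L^1_TL^p}\leq C$. For $j\geq0$ we also have $\|e^{t\Delta}\Delta_jf\|_{L^p}\lesssim e^{-c2^{2j}t}\|f\|_{L^p}$ \cite[Lemma 2.4]{BCD}. Thus Duhamel's formula gives $Y\leq C+C\|u\cdot\nabla\tau\|_{L^1_TL^p}$. Let $s=p^*$ if $p<2$, and $s=2p$ otherwise. Then $s>2$ and $u$ is bounded in $L^s$. By the H\"older and Bernstein inequalities, for any $\eta>0$,
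$$\|u\cdot\nabla\tau\|_{L^1_TL^p}\leq C\sum_{j\geq-1}2^{j(1+\frac2s)}\|\Delta_j\tau\|_{L^1_TL^p}\leq\eta Y+C_\eta .$$
Hence $Y\leq C$.

For $H^1$ data, test the stress equation with $-\Delta\tau$. The two nonlinear terms are bounded by $C\|\omega\|_{L^2}\|\nabla\tau\|_{L^2}\|\Delta\tau\|_{L^2}$ and $C\|\omega\|_{L^2}\|\tau\|_{L^2}^{1/2}\|\Delta\tau\|_{L^2}^{3/2}$. Therefore
$$\frac d{dt}\|\nabla\tau\|_{L^2}^2\lesssim\|\omega\|_{L^2}^2\|\nabla\tau\|_{L^2}^2+\|\omega\|_{L^2}^4\|\tau\|_{L^2}^2.$$
The right side is integrable on $(0,\infty)$, by \eqref{main} with $p=q=2$ and the energy identity for $\tau$.
\end{proof}

\section{Global existence and energy conservation}
\begin{lemm}\label{cpt}
Let $(u^n,\tau^n)$ be global weak solutions of the inviscid system, or smooth solutions with viscosities $\nu_n\to0$. Let $1<p,m<\infty$. Assume that, for every $T$, $u^n$ is bounded in $L^\infty_TL^2$, $\omega^n$ in $L^\infty_TL^p$, and $\tau^n$ in $L^\infty_TL^q\cap L^m_TH^1$. Then along a subsequence, for all $t$ and $T$,
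$$u^n\to u\ \text{ in }C([0,T];L^2_{loc}),\qquad\tau^n(t)\rightharpoonup\tau(t)\ \text{ in }L^q,\qquad\tau^n\rightharpoonup\tau\ \text{ in }L^m_TH^1,$$
and $(u,\tau)$ is a global weak solution of the inviscid system.
\end{lemm}
\begin{proof}
By \eqref{prod} and $L^1\subset H^{-2}$, the time derivatives are bounded in $L^m_TH^{-3}$. The embedding $L^2\cap\dot W^{1,p}\subset L^2_{loc}$ is compact. The Arzel\`a--Ascoli theorem gives the convergences and the weak continuity of the limit. By \eqref{prod}, every nonlinear term in the weak formulation is a product of $u^n$ with $u^n$, $\tau^n$ or $\nabla\tau^n$. We can thus pass to the limit against compactly supported test functions, which we take divergence free in the first equation.
\end{proof}

The next lemma is essentially contained in \cite{CLNS} and \cite[Proposition 4.4]{DLY2}, apart from the range of $p$ in (1).

\begin{lemm}\label{auto}
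Let $(u,\tau)$ be a weak solution with $\omega\in L^\infty_TL^p$, $1<p<\infty$.\\
(1) If it has finite energy, then equality holds in \eqref{Et}.\\
(2) If $p\geq\frac32$, then equality holds in \eqref{Eu}.
\end{lemm}
\begin{proof}
(1) Choose $s>2$ with $u\in L^\infty_TL^s$. Sobolev embedding gives
$$|\langle\A_u\tau,\sigma\rangle|\lesssim(\|u\|_{L^s}+\|\omega\|_{L^p})\|\tau\|_{H^1}\|\sigma\|_{H^1}.$$
Thus $\partial_t\tau\in L^2_TH^{-1}$, and $\langle\A_u\tau,\tau\rangle=0$ by density. We may test the equation with $\tau$.

(2) Let $s=\frac{2p}{p-1}$. For $p\geq\frac32$ we have $u\in L^\infty_T(L^s\cap L^3)$ and $u\cdot\nabla u\in L^\infty_TL^{s'}$. Mollify the equation in space and test it with the mollified velocity. The nonlinear term converges to $\int_0^t\langle u\cdot\nabla u,u\rangle\,ds=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
\emph{Step 1: Existence.} Let $\chi\in C_c^\infty$ equal $1$ near the origin, let $\chi_n=\chi(\cdot/n)$, and let $J_n$ be a standard mollifier at scale $1/n$. Put
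$$u_0^n=\mathbb PJ_n(\chi_nu_0),\qquad\tau_0^n=J_n(\chi_n\tau_0),\qquad\nu_n=\tfrac1{n+1}.$$
Then $u^n_0\to u_0$ in $L^2$ and $\tau^n_0\to\tau_0$ in $L^p\cap L^q$, and also in $H^1$ if $\tau_0\in H^1$. Moreover
$$\omega^n_0=J_n(\chi_n\omega_0+u_0\cdot\nabla^\perp\chi_n)\to\omega_0\quad\text{in }L^p.$$
Indeed, $\|u_0\cdot\nabla^\perp\chi_n\|_{L^p}$ is at most $Cn^{-1}\|u_0\|_{L^p}$ if $p\geq2$, and at most $C\|u_0\|_{L^{p^*}(|x|\geq cn)}$ if $p<2$.

Let $(u^n,\tau^n)$ be the solutions of Proposition \ref{visc}. By Corollary \ref{stress} and Proposition \ref{vort}, Lemma \ref{cpt} applies and yields a global weak solution. Lower semicontinuity gives \eqref{main}, \eqref{basic} and assertion (2). It also shows that the solution has finite energy if $\tau_0\in L^2$. The approximations do not depend on $(p,q)$, so the limit satisfies the estimates for all allowed pairs.

In view of Lemma \ref{auto}, it remains to prove equality in \eqref{Eu} when $p<2$. Strong continuity of $u$ then follows, for every $p$, from weak continuity and continuity of the norm. From now on $p<2$, and we use the estimates with $q=p$.

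\emph{Step 2: The viscous dissipation vanishes.} By \eqref{Fp}, the source $a\im\B z^n+F^n$ is bounded in $L^1_TL^p$. The function $t^{\frac12-\frac1p}$ belongs to $L^2(0,T)$. Hence \eqref{duh}, Lemma \ref{nash} and Minkowski's inequality give $\|\Gamma^n\|_{L^2_TL^2}\leq C\nu_n^{\frac12-\frac1p}$. By \eqref{smooth}, $z^n$ is bounded in $L^2_TL^2$. Therefore
\begin{align}\label{diss}
\nu_n\int_0^T\|\omega^n\|_{L^2}^2\,dt\leq C\big(\nu_n^{2-\frac2p}+\nu_n\big)\to0.
\end{align}

\emph{Step 3: The vorticity does not escape to infinity.} Call a bounded sequence in $L^r$ \emph{tight} if $\sup_n\|f_n\|_{L^r(|x|>L)}\to0$ as $L\to\infty$. For $1<r<\infty$ let $\T_r$ be the closure, in the norm $\sup_n\|f_n\|_{L^r}$, of the sequences $(g_n)$ with
\begin{align}\label{gn}
|g_n|\leq R\,\mathbf 1_{\{|x|\leq R\}}\quad\text{for some $R$ independent of $n$}.
\end{align}
Members of $\T_r$ are tight in $L^r$. Conversely, $\T_r$ contains the convergent sequences, and the sequences that are tight in $L^r$ and bounded in some $L^m$, $m>r$. Let $(f_n)\in\T_r$. We claim:
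\begin{itemize}
\item[(a)] $(\B f_n)\in\T_r$;
\item[(b)] $(f_nh_n)\in\T_{r_1}$ if $(h_n)$ is bounded in $L^p$ and $\frac1{r_1}=\frac1r+\frac1p<1$;
\item[(c)] $(S^n_{\kappa_n}(t,s)f_n)\in\T_r$ if $0<\kappa_n\leq1$, where $S^n$ is associated with $u^n$.
\end{itemize}
By continuity it is enough to consider sequences satisfying \eqref{gn}. For (a), $\B g_n$ is bounded in every $L^m$, $1<m<\infty$, and is $O(|x|^{-2})$ for $|x|>2R$. For (b), $g_nh_n$ is bounded in $L^p$ and has fixed compact support. For (c), $w_n=S^n_{\kappa_n}(\cdot,s)g_n$ is bounded in $L^1\cap L^\infty$. Let $\zeta_L=\zeta(\cdot/L)$, where $\zeta\geq0$ is smooth, vanishes for $|x|\leq\frac12$ and equals $1$ for $|x|\geq1$. For $L>2R+1$ we have $\zeta_Lg_n=0$, and
$$\frac d{dt}\int\zeta_L|w_n|^2dx\lesssim L^{-1}\|u^n\|_{L^2}\|w_n\|_{L^4}^2+L^{-2}\|w_n\|_{L^2}^2\lesssim L^{-1}.$$
So $(w_n(t))$ is tight in $L^2$, and by interpolation in $L^r$. This proves the claim.

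Fix $s>0$. By \eqref{kato}, (c) and \eqref{smooth}, $(z^n(s))$ is tight in $L^p$ and bounded in $L^\infty$. It therefore belongs to $\T_m$ for $p\leq m<\infty$. Fix $m\geq2$ with $\frac1r:=\frac1m+\frac1p<1$. The formula for $F$, (a) and (b) show that $(F^n(s))\in\T_r$. Also $\|F^n(s)\|_{L^r}\lesssim\|z^n(s)\|_{L^m}\lesssim s^{\frac1m-\frac1p}$ for $s\leq T$, which is integrable. Apply (c) in \eqref{duh} and use dominated convergence in $s$. We conclude that, for each $t>0$, $(\omega^n(t))$ is the sum of a sequence tight in $L^p$ and a sequence tight in $L^r$.

\emph{Step 4: The energy equality.} Fix $t>0$. For small $\varepsilon$ write
$$u^n(t)=\chi(D/\varepsilon)u^n(t)+\big(\chi(\varepsilon D)-\chi(D/\varepsilon)\big)u^n(t)+\big(1-\chi(\varepsilon D)\big)u^n(t),$$
where $\chi(D)$ is the Fourier multiplier with symbol $\chi$. The momentum equation and Bernstein's inequality give
$$\|\chi(D/\varepsilon)(u^n(t)-u^n_0)\|_{L^2}\lesssim\int_0^t\big(\varepsilon^2\|u^n\|_{L^2}^2+\varepsilon\|\tau^n\|_{L^2}+\varepsilon^2\|u^n\|_{L^2}\big)ds\lesssim\varepsilon.$$
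So the first term tends to $0$ in $L^2$ as $\varepsilon\to0$, uniformly in $n$. The same is true of the third, since $u^n(t)$ is bounded in $H^{2-2/p}$. The second is the convolution of $\omega^n(t)$ with a Schwartz function. It is tight in $L^2$ by Step 3, because $r<p<2$. Thus $(u^n(t))$ is tight in $L^2$, and $u^n(t)\to u(t)$ in $L^2(\R^2)$. By dominated convergence, $u^n\to u$ in $L^l_TL^2$ for all $l<\infty$. Using \eqref{diss} and the weak convergence of $\nabla\tau^n$, we pass to the limit in
$$\|u^n(t)\|_{L^2}^2+2\nu_n\int_0^t\|\omega^n\|_{L^2}^2ds=\|u^n_0\|_{L^2}^2+2\int_0^t\langle\dv\tau^n,u^n\rangle\,ds.$$
This gives equality in \eqref{Eu}.\hfill$\Box$

\section{Optimal growth rate}
We first compare admissible solutions with smooth approximate solutions.

\begin{lemm}\label{stab}
Let $(u,\tau)$ be admissible on $[0,T]$. Let $U,\Theta\in C^1([0,T];H^k)$ for all $k$, with $\dv U=0$ and $\Theta$ symmetric, and put
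$$f=\partial_tU+\mathbb P(U\cdot\nabla U-\dv\Theta),\qquad h=\partial_t\Theta+\A_U\Theta+a\Theta-\Delta\Theta.$$
Then $v=u-U$ and $\sigma=\tau-\Theta$ satisfy
$$\sup_{[0,T]}\|(v,\sigma)\|_{L^2}\leq C\big(\|(v,\sigma)(0)\|_{L^2}+\|f\|_{L^2_TL^2}+\|h\|_{L^2_TH^{-1}}\big),$$
where $C$ depends only on $T$ and on a bound for $\|\nabla U\|_{L^\infty_TL^\infty}+\|\Theta\|_{L^\infty_TW^{1,\infty}}$.
\end{lemm}
\begin{proof}
Combine \eqref{Eu} and \eqref{Et}, the energy identities for $(U,\Theta)$, and the equations for $(u,\tau)$ tested with $(U,\Theta)$. The operators $\A_u$, $\A_U$ and $\A_v$ are skew-symmetric, so
$$\langle\A_u\tau,\Theta\rangle+\langle\A_U\Theta,\tau\rangle=-\langle\A_v\Theta,\tau\rangle=-\langle\A_v\Theta,\sigma\rangle.$$
The convection terms for the velocity are handled in the same way. We obtain
\begin{align*}
\tfrac12\|(v,\sigma)(t)\|_{L^2}^2+\int_0^t\|\nabla\sigma\|_{L^2}^2ds&\leq\tfrac12\|(v,\sigma)(0)\|_{L^2}^2\\
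&\quad+\int_0^t\big(\langle\dv\sigma-v\cdot\nabla U-f,v\rangle-\langle\A_v\Theta+h,\sigma\rangle\big)ds.
\end{align*}
By \eqref{prod}, $|\langle\A_v\Theta,\sigma\rangle|\lesssim\|\Theta\|_{W^{1,\infty}}\|v\|_{L^2}\|\sigma\|_{H^1}$. Young's inequality and Gronwall's lemma finish the proof.
\end{proof}

\begin{prop}\label{wkb}
Let $\varphi$ be a real Schwartz function and let $A_0\in C_c^\infty$ be real. Put
$$\tau_0=\nabla^2\varphi,\qquad\tau^b=e^{t(\Delta-a)}\tau_0,\qquad g(t)=\frac12\int_0^t(\tau^b_{22}-\tau^b_{11})\,ds,\qquad u_0^N=-N^{-2}\nabla^\perp(A_0\cos Nx_1).$$
Then $\|u_0^N\|_{L^2}\to0$ and $\limsup\|\omega^N_0\|_{L^r}\leq\|A_0\|_{L^r}$ for all $r$, as $N\to\infty$. For any admissible solutions on $[0,T]$ with data $(u^N_0,\tau_0)$,
$$\liminf_{N\to\infty}\|\omega^N(T)\|_{L^p}\geq\tfrac12\|A_0e^{g(T)}\|_{L^p}.$$
\end{prop}
\begin{proof}
The statements about the data are immediate. Let $z^b$ represent the trace-free part of $\tau^b$. Define
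$$\Psi=-N^{-2}A_0e^{g}\cos Nx_1,\qquad U=\nabla^\perp\Psi,\qquad\Theta=\tau^b+\Theta_1,$$
where $\Theta_1$ is the trace-free stress represented by $-i\Psi z^b$. Note that $\partial_t\Psi=-(\re z^b)\Psi$. In this proof $O(\cdot)$ refers to $L^\infty_T(L^2\cap L^\infty)$. Each derivative $\partial_1$ of $\Psi$ costs a factor $N$, whereas $\partial_2$ and $\partial_t$ cost nothing. So $\nabla U$, $\Theta$ and $\nabla\Theta$ are $O(1)$, while $U_1$ and $U\cdot\nabla U$ are $O(N^{-2})$.

The field $\dv\tau^b$ is a gradient. In complex notation,
$$\partial_tU=-i(\re z^b)\partial_1\Psi+O(N^{-2}),\qquad\dv\Theta_1=2\partial(-i\Psi z^b)=-iz^b\partial_1\Psi+O(N^{-2}).$$
Hence $\partial_tU-\dv\Theta_1=-\nabla(\Psi\im z^b)+O(N^{-2})$, and $\|f\|_{L^\infty_TL^2}\lesssim N^{-2}$. Next,
$$h=(\partial_t+\A_U+a)\Theta_1+U\cdot\nabla\tau^b+\big(Q(U,\tau^b)-\Delta\Theta_1\big).$$
The first term is $O(N^{-2})$. The entries of the second are $-\dv(\Psi\nabla^\perp\tau^b_{ij})$. The third is trace-free and is represented by
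$$-iz^b\Delta\Psi+i\Delta(\Psi z^b)=2i\dv(\Psi\nabla z^b)-i\Psi\Delta z^b.$$
Thus $\|h\|_{L^\infty_TH^{-1}}\lesssim N^{-2}$, and Lemma \ref{stab} gives $\|u^N(T)-U(T)\|_{L^2}\lesssim N^{-2}$. For $\psi\in C_c^\infty$, an integration by parts now shows that
$$\lim_{N\to\infty}\langle\omega^N(T),\psi\cos Nx_1\rangle=\lim_{N\to\infty}\langle\Delta\Psi(T),\psi\cos Nx_1\rangle=\frac12\int A_0e^{g(T)}\psi\,dx.$$
The conclusion follows by duality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
(1) Choose $\varphi_*$ whose Fourier transform is even, nonnegative, smooth and compactly supported in $\{|\xi_1|>|\xi_2|\}$, with $\|\nabla^2\varphi_*\|_{L^q}=1$. Then $H(s,x)=\frac12(\partial_2^2-\partial_1^2)e^{s\Delta}\varphi_*(x)$ satisfies $H(s,0)>0$ for all $s\geq0$. Let $\ell^2=\min\{T,a^{-1}\}$ and
\begin{align}\label{data}
\tau_0(x)=M\ell^{-\frac2q}(\nabla^2\varphi_*)(x/\ell).
\end{align}
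Then $\|\tau_0\|_{L^q}=M$ and
\begin{align}\label{gT}
g(T,x)=K(T)\int_0^{T/\ell^2}e^{-a\ell^2s}H(s,x/\ell)\,ds.
\end{align}
Hence $g(T,0)\geq2cK(T)$, where $2c=e^{-1}\int_0^1H(s,0)\,ds$. Take $A_0$ supported where $g(T)\geq cK(T)$, with $\|A_0\|_{L^p}=2\|\tau_0\|_{L^p}$. Then
$$\limsup_{N\to\infty}\tfrac14\big(\|\omega_0^N\|_{L^p}+\|\tau_0\|_{L^p}\big)\leq\tfrac38\|A_0\|_{L^p}<\tfrac12\|A_0\|_{L^p}.$$
Proposition \ref{wkb} applies to an arbitrary choice of solutions, so the assertion holds for all large $N$.

(2) Let $\mathcal F_n$ be the set of data in $\mathcal X$ that have a global finite energy weak solution with $\|\omega(t)\|_{L^p}\leq ne^{\lambda(t)}$ for all $t$. If $p<\frac32$, we also require $\|\omega(t)\|_{L^2}\leq ne^{nt}$. Such solutions are admissible by Lemma \ref{auto}. By the energy bounds and Lemma \ref{cpt}, applied with $L^\infty_TL^2\cap L^2_TH^1$, the set $\mathcal F_n$ is weakly sequentially closed. By Baire's theorem it suffices to prove that its interior is empty.

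Suppose that $\mathcal F_n$ contains the ball of radius $\eta$ about $d_0$, and let $\|d\|_{\mathcal X}<\eta$. Then $d_0+d(\cdot-je_1)\in\mathcal F_n$. By translation invariance, $d_0(\cdot+je_1)+d\in\mathcal F_n$. These data converge weakly to $d$ as $j\to\infty$. So $\mathcal F_n$ contains the ball of radius $\eta$ about $0$.

Fix a nonzero $A_*\in C_c^\infty$ supported where $\int_0^1H(s,\cdot)\,ds\geq c$. For $T\geq1$ take $\tau_0$ as in \eqref{data}, now with $\ell=\sqrt T$, and $A_0=MT^{-1}A_*(\cdot/\sqrt T)$. Since $q\leq\min\{p,2\}$, we have $\limsup_N\|(u^N_0,\tau_0)\|_{\mathcal X}\leq CM$ with $C$ independent of $T$. Fix $M<\eta/C$. Then these data belong to $\mathcal F_n$ for large $N$. Proposition \ref{wkb} and \eqref{gT} give
$$ne^{\lambda(T)}\geq\tfrac12MT^{\frac1p-1}\|A_*\|_{L^p}\exp\big(cMT^{1-\frac1q}\big).$$
This is false for large $T$.\hfill$\Box$

\section{Non-existence at the endpoints}
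\subsection{Integrable vorticity}
\noindent\textbf{Proof of Theorem \ref{T3}(1).}
Let $u_0=0$ and $\tau_0=f\,e_1\otimes e_1$ with $f\in L^1\cap H^k$. Let $(u,\tau)$ be admissible on $[0,T]$. Constants may depend on $f$. From \eqref{Eu} and \eqref{Et} we get $\|u(t)\|_{L^2}\lesssim\sqrt t$. Put $\tau^b=e^{t(\Delta-a)}\tau_0$. Duhamel's formula and \eqref{prod} give
$$\|\tau(t)-\tau^b(t)\|_{L^1}\lesssim\int_0^t\|u\|_{L^2}\big((t-s)^{-\frac12}\|\tau\|_{L^2}+\|\nabla\tau\|_{L^2}\big)ds\lesssim t.$$
Integrating the vorticity equation in time, we find
$$\omega(t)=\int_0^t\curl\dv\tau^b\,ds+\curl\dv W(t),\qquad W(t)=\int_0^t(\tau-\tau^b-u\otimes u)\,ds,$$
with $\|W(t)\|_{L^1}\lesssim t^2$. Apply $e^{t^2\Delta}$, and use $\|\nabla^2e^{t^2\Delta}\|_{L^1\to L^1}\lesssim t^{-2}$. With $G_s$ the heat kernel, this gives
\begin{align}\label{kt}
\|k_t*f\|_{L^1}\leq\|e^{t^2\Delta}\omega(t)\|_{L^1}+C,\qquad k_t=\int_0^te^{-as}\partial_1\partial_2G_{s+t^2}\,ds.
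\end{align}
If $\omega\in L^\infty_TL^1$, then by weak continuity $\omega(t)$ is a measure of uniformly bounded mass for every $t$. So the left side of \eqref{kt} is bounded on $(0,T]$.

On the other hand, $\partial_1\partial_2G_s$ has the sign of $x_1x_2$ for every $s$, and its $L^1$ norm is $c/s$. Hence $\|k_t\|_{L^1}\geq ce^{-at}\ln(1/t)$. We claim that convolution with $k_t$, as a map from $L^1\cap H^k$ to $L^1$, has norm at least $\|k_t\|_{L^1}$. Take $\psi\in C_c^\infty$ with $\|\psi\|_{L^1}=1$, and put $\psi_{n,L}=\frac1n\sum_{j=1}^n\psi(\cdot-jLe_1)$. As $L\to\infty$,
$$\|\psi_{n,L}\|_{L^1}+\|\psi_{n,L}\|_{H^k}\to1+n^{-\frac12}\|\psi\|_{H^k},\qquad\|k_t*\psi_{n,L}\|_{L^1}\to\|k_t*\psi\|_{L^1}.$$
Let $n\to\infty$, and then let $\psi$ run through an approximate identity. This proves the claim.

By the Banach--Steinhaus theorem, some $f\in L^1\cap H^k$ satisfies $\sup_j\|k_{1/j}*f\|_{L^1}=\infty$. A small nonzero multiple of it has the required properties.\hfill$\Box$

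\subsection{Bounded vorticity}
\noindent\textbf{Proof of Theorem \ref{T3}(2).}
By hypothesis $z_0\not\equiv0$. A rotation of the plane through the angle $\vartheta$ multiplies $z$ by $e^{2i\vartheta}$. After a translation and a rotation we may therefore assume that $z_0(0)=i\varepsilon/2$ with $\varepsilon>0$. For $y=|y|e^{i\theta}$ let
$$\omega_0(y)=\delta\sin2\theta\ \mathbf 1_{\{|y|<1\}}.$$
This function has mean zero, so its velocity $u_0$ is in $L^2$. Suppose that a finite energy weak solution satisfies $|\omega|\leq M$ on $[0,T]\times\R^2$. Constants may depend on this solution.

\emph{Step 1: The vorticity along trajectories.} The velocity is bounded, log-Lipschitz and in $H^1_{loc}$, uniformly in time. Its flow $X(t,\cdot)$ consists of measure preserving homeomorphisms. By \cite{DL}, solutions in $L^\infty_TL^2_{loc}$ of the transport equation with this field are renormalized. Hence they are unique, and they are given by integrating the source along $X$.

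By \eqref{cx}, $|(\partial_t-\Delta)z|\lesssim|z|+|\nabla z|$. The right side is in $L^2_TL^2$, so $z\in C([0,T];H^1)\cap L^2_TH^2$. The right side is then in $L^\infty_TL^2$, so $z\in C([0,T];W^{1,4})$. Consequently $z$ and $\B z$ belong to $C([0,T];C^{1/2})$, where $C^{1/2}$ is the space of bounded H\"older functions. The source in the vorticity equation is in $L^2_TL^2$, which gives $\omega\in L^\infty_TL^2$. Thus $\nabla u\in L^\infty_TL^r$ for $2\leq r<\infty$, Lemma \ref{comm} applies, and \eqref{Gam} holds with $\nu=0$.

Since $\min\{|x|^{1/2},1\}|x|^{-2}\in L^{6/5}$, we have $\|[\B,g]h\|_{L^\infty}\lesssim\|g\|_{C^{1/2}}\|h\|_{L^6}$. So both commutators in $F$ are bounded. Also $-\re(z\B\omega)=2\im(z\overline{\db u})$. Integrating \eqref{Gam} along the flow, we obtain, for every $t$ and almost every $y$,
\begin{align}\label{lag}
\omega(t,X(t,y))=\omega_0(y)+2\int_0^t\im\big(z\overline{\db u}\big)(s,X(s,y))\,ds+E_0(t,y),\qquad\lim_{t\to0}\|E_0(t)\|_{L^\infty}=0.
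\end{align}

\emph{Step 2: The strain near one trajectory.} We move the origin to $X(t,0)$ and subtract $u(t,X(t,0))$ from the velocity, keeping the same notation. Then $X(t,0)=0$ and $u(t,0)=0$. Formula \eqref{lag} is unchanged, and $z(t)\to z_0$ uniformly as $t\to0$. The Biot--Savart law reads
$$u(t,x)=\frac1{2\pi i}\int\frac{\bar x}{\bar y(\bar y-\bar x)}\,\omega(t,y)\,dy.$$
Put $\rho_x=-\ln|x|$ and
$$\Sigma(t,\rho)=\frac1{2\pi i}\int_{|x|>e^{-\rho}}\frac{\omega(t,x)}{\bar x^2}\,dx.$$
Then $|\Sigma|\lesssim1+|\rho|$ and $|\partial_\rho\Sigma|\lesssim1$. Moreover, as in \cite{KS,ES},
\begin{align}\label{key}
|u(t,x)-\Sigma(t,\rho_x)\bar x|\lesssim|x|,\qquad\int_{|x|<r}\big|\db u(t,x)-\Sigma(t,-\ln r)\big|\,dx\lesssim r^2.
\end{align}
For the first estimate, the region $|y|<2|x|$ contributes $O(|x|)$, and outside it the kernel is $\bar x/\bar y^2+O(|x|^2|y|^{-3})$. For the second, split $\omega$ at $|y|=2r$. Use the $L^2$ boundedness of $\B$ for the inner part, and $(\bar y-\bar x)^{-2}=\bar y^{-2}+O(r|y|^{-3})$ for the outer part.

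\emph{Step 3: A closed equation for $\Sigma$.} Fix $s_0>0$, to be chosen later, and let $N\to\infty$. We consider
$$0\leq t\leq s_0/N,\qquad0\leq\rho\leq N,\qquad y\in D_N=\{e^{-N}\leq|y|\leq1\}.$$
Constants may now depend on $s_0$ but not on $N$, and all error terms are uniform in this range. Note that $\int_0^t|\Sigma(s,\rho)|\,ds\lesssim1$.

By \eqref{key}, $\big|\partial_t\ln|X|\big|\lesssim1+\big|\ln|X|\big|$. Hence, for some $L$ independent of $N$,
\begin{align}\label{bil}
L^{-1}|y|\leq|X(t,y)|\leq L|y|.
\end{align}
It follows that $|\partial_tX-\Sigma(t,\rho_y)\bar X|\lesssim|y|$. Let $\alpha(t,\rho)$ and $\beta(t,\rho)$ solve
\begin{align}\label{ode}
\partial_t\alpha=\Sigma\bar\beta,\qquad\partial_t\beta=\Sigma\bar\alpha,\qquad\alpha|_{t=0}=1,\quad\beta|_{t=0}=0.
\end{align}
They are bounded, and $|\alpha|^2-|\beta|^2=1$. By Gronwall's lemma,
\begin{align}\label{lin}
|X(t,y)-\alpha(t,\rho_y)y-\beta(t,\rho_y)\bar y|\lesssim|y|/N.
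\end{align}

Define
$$\phi(t,\rho)=\int_0^t\re\Sigma(s,\rho)\,ds,\qquad E(t,y)=\omega(t,X(t,y))-\omega_0(y)-\varepsilon\phi(t,\rho_y).$$
We claim that
\begin{align}\label{err}
\int_{D_N}|E(t,y)|\frac{dy}{|y|^2}=o(N).
\end{align}
The term $E_0$ in \eqref{lag} contributes $o(N)$. Next replace $\db u(s,X(s,y))$ in \eqref{lag} by $\Sigma(s,\rho_y)$. By \eqref{key}, \eqref{bil} and the preservation of measure, each annulus $e^{-j-1}\leq|y|\leq e^{-j}$ contributes $O(t)$, so the total error is $O(1)$. Finally replace $z(s,X(s,y))$ by $z_0(0)$. The difference is $o(1)+O(|y|)$, so this costs $o(N)$. As $2\im(z_0(0)\bar\Sigma)=\varepsilon\re\Sigma$, the claim follows.

The map $X(t,\cdot)$ is a homeomorphism fixing $0$. By \eqref{bil}, for $e^{-N}\leq r\leq1$ the image of $\{|y|<r\}$ lies between the discs of radii $r/L$ and $Lr$. We change variables in the definition of $\Sigma$, and then use \eqref{lin} and \eqref{err}:
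\begin{align*}
\Sigma(t,\rho)&=\frac1{2\pi i}\int_{e^{-\rho}<|y|<1}\frac{\omega(t,X(t,y))}{\overline{X(t,y)}^{\,2}}\,dy+O(1)\\
&=\frac1{2\pi i}\int_0^\rho\!\!\int_0^{2\pi}\frac{\delta\sin2\theta+\varepsilon\phi(t,\rho')}{\big(\bar\alpha(t,\rho')e^{-i\theta}+\bar\beta(t,\rho')e^{i\theta}\big)^2}\,d\theta\,d\rho'+o(N).
\end{align*}
Since $|\beta|<|\alpha|$, the function $(\bar\alpha e^{-i\theta}+\bar\beta e^{i\theta})^{-2}$ equals $\bar\alpha^{-2}e^{2i\theta}$ plus a series in $e^{2ij\theta}$, $j\geq2$. Therefore
\begin{align}\label{closed}
\Sigma(t,\rho)=\frac\delta2\int_0^\rho\frac{d\rho'}{\bar\alpha(t,\rho')^2}+o(N).
\end{align}

\emph{Step 4: The contradiction.} Let $m(t)=\sup_{0\leq\rho\leq N}|\im\Sigma(t,\rho)|$. The pair $(\cosh\phi,\sinh\phi)$ solves \eqref{ode} with $\re\Sigma$ in place of $\Sigma$. Hence $|\alpha-\cosh\phi|\lesssim\int_0^tm\,ds$. Since $|\alpha|\geq1$, the imaginary part of \eqref{closed} gives
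$$m(t)\leq CN\int_0^tm\,ds+o(N).$$
As $Nt\leq s_0$, Gronwall's lemma yields $m=o(N)$, and so $\alpha=\cosh\phi+o(1)$. The real part of \eqref{closed} becomes
\begin{align}\label{phi}
\partial_t\phi(t,\rho)=\frac\delta2\int_0^\rho\frac{d\rho'}{\cosh^2\phi(t,\rho')}+o(N).
\end{align}
Put $\Phi=(M+\delta+1)/\varepsilon$. This number does not depend on $s_0$. Where $|\phi(t,\rho_y)|>\Phi$, we have $|E(t,y)|>1$ almost everywhere. By \eqref{err},
\begin{align}\label{few}
\big|\{\rho\in[0,N]:|\phi(t,\rho)|>\Phi\}\big|=o(N)\qquad\text{uniformly for }0\leq t\leq s_0/N.
\end{align}
Insert this in \eqref{phi} and integrate in time. For all $\rho\in[N/2,N]$ we get
$$\phi(s_0/N,\rho)\geq\frac{\delta s_0}{4\cosh^2\Phi}-o(1).$$
With $s_0=8\delta^{-1}\Phi\cosh^2\Phi$, this contradicts \eqref{few} for large $N$.\hfill$\Box$

\end{document}
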